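\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\my}{\mathbf{y}}
\newcommand{\mz}{\mathbf{z}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the reaction-diffusion limit of a mean-field
FitzHugh-Nagumo model}
\author{Claude}
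\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crevat proved that a mean-field FitzHugh-Nagumo network with strong short-range
interactions converges to a reaction-diffusion system. We give a short proof of
this theorem. Along the characteristics, we compare each neuron with the
solution of the limit system, corrected by an explicit initial layer. A single
Gr\"onwall estimate then gives the convergence of the macroscopic quantities and
of the distribution function, the latter at every positive time. The argument
needs no propagation of moments, no dissipation estimate and no compactness.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} FitzHugh-Nagumo, asymptotic limit,
initial layer, characteristics, modulated energy.

\noindent\textbf{\textit{Mathematics Subject Classification:}} 35Q92, 35K57,
35B25, 92B20.

\section{Introduction}

Let $d\in\{1,2,3\}$ and $\ve>0$. This article concerns the density
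$f^\ve(t,\mz)$, $\mz=(\mx,v,w)$, of neurons with position $\mx\in\R^d$, membrane
potential $v\in\R$ and adaptation variable $w\in\R$. It evolves according to the
mean-field FitzHugh-Nagumo (FHN) equation \cite{CREmf,CRE}
\begin{equation}\label{eq:f}
\left\{\begin{array}{l}
\partial_t f^\ve+\partial_v\big[f^\ve\,(N(v)-w-\K_\ve[f^\ve])\big]
+\partial_w\big[f^\ve A(v,w)\big]=0,\qquad f^\ve|_{t=0}=f_0^\ve,\\[2mm]
\displaystyle \K_\ve[f^\ve](t,\mx,v):=\frac1{\ve^2}\int
\Psi_\ve(\mx-\mx')\,(v-v')\,f^\ve(t,\mz')\,\md\mz'.
\end{array}\right.
\end{equation}
Here $N(v):=v(1-v)(v-a)$ and $A(v,w):=\tau(v-\gamma w)$, with $a\in(0,1)$ and
$\tau,\gamma\geq0$. The interaction kernel is
$\Psi_\ve(\mx):=\ve^{-d}\Psi(\|\mx\|/\ve)$, where
\begin{equation}\label{hyp:Psi}
\Psi\geq0,\qquad \int\Psi(\|\my\|)\,\md\my=1,\qquad
0<\sigma:=\frac1{2d}\int\Psi(\|\my\|)\,\|\my\|^2\,\md\my<\infty.
\end{equation}
Neurons do not move, so their spatial density $\rho_0^\ve$ is independent of
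time. With $\bfu=(v,w)$, this density and the local averages $V^\ve$, $W^\ve$ are
given by
\[
(\rho_0^\ve,\ \rho_0^\ve V^\ve,\ \rho_0^\ve W^\ve)
:=\int_{\R^2}(1,v,w)\,f^\ve\,\md\bfu .
\]

As $\ve\to0$, the interaction has two effects. It drives the potentials of the
neurons located at $\mx$ to a common value, at the rate
\begin{equation}\label{def:lambda}
\lambda(\mx):=\ve^{-2}\,(\Psi_\ve\ast\rho_0^\ve)(\mx),
\end{equation}
and it acts on this common value as a diffusion. If $\rho_0^\ve\to\rho_0$, the
expected limit is
\begin{equation}\label{eq:FHN}
\left\{\begin{array}{l}
\partial_tV=\cL_{\rho_0}V+N(V)-W,\\[1mm]
\partial_tW=A(V,W),
\end{array}\right.
\qquad
\cL_{\rho_0}V:=\sigma\,\big[\Delta(\rho_0V)-V\Delta\rho_0\big].
\end{equation}

This limit was established by Crevat \cite[Theorem 1]{CRE}, whose proof is the
only one we know of. It extends the work of Crevat, Faye and Filbet \cite{CFF}
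and uses a modulated energy, in the sense of Brenier \cite{BRE}, built on the
averages $V^\ve$ and $W^\ve$. Averaging does not commute with $N$, and controlling
the resulting defect takes a large part of the proof. One propagates fourth moments,
bounds a sixth moment on average in time, estimates the nonlocal dissipation, and
then removes the weight $\Psi_\ve\ast\rho_0^\ve$ from that estimate. The limit of
$f^\ve$ itself is identified by a further compactness argument.

Our approach is to estimate first and to average afterwards. Along the
characteristics, the interaction is a non-negative linear operator and the cubic
term has a good sign. The obstacle to a direct comparison of a neuron with
$(V,W)$ is that only the \emph{averages} of the initial data are assumed to
converge, while the fluctuations around them are of order one. But on functions
with zero local average, the interaction is just multiplication by $\lambda$. We
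can therefore write down an explicit corrector for these fluctuations. Once it is
subtracted, one energy estimate proves the whole theorem.

The tools have a long history. Comparison along characteristics goes back to
Dobrushin \cite{DOB}; see \cite{CSS} for dissipative evolutions in Lagrangian
Hilbert spaces, and \cite{CCT} for the splitting into averages and fluctuations
in Lagrangian alignment models. Initial layer correctors are standard in singular
perturbation theory \cite{OMA}, and are used for a kinetic alignment model in
\cite{BL}. Blaustein and Filbet \cite{BF} obtain Wasserstein estimates for a noisy
FHN model with non-concentrated data. There the stiff kernel is a Dirac mass, the
density is bounded below and the limit is nonlocal. From \cite{CRE} we keep two
ideas: to apply the nonlocal operator to the regular function $V$, and to discard
the region where $\Psi_\ve\ast\rho_0^\ve$ is small by means of the spatial moment.
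What we add is the corrector, which makes the steps listed above unnecessary.

\paragraph{Outline of the paper.} Section \ref{sec:main} fixes the notions of
solution and states the theorem. Section \ref{sec:apriori} introduces the
characteristics, the consistency error and the corrector. Section \ref{sec:proof}
contains the energy estimate and deduces the theorem from it.

\section{Main result}\label{sec:main}

Fix $T>0$. We prove the theorem for arbitrary solutions in the two classes below.
The well-posedness results of \cite{CRE} show that such solutions exist, and play
no other role.

\subsection{Weak solutions of the transport equation}

\begin{defi}\label{def:f}
Let $f_0^\ve$ be a probability density. A weak solution of \eqref{eq:f} is a
non-negative function
$f^\ve\in\mathscr{C}^0([0,T],L^1(\R^{d+2}))\cap L^\infty((0,T)\times\R^{d+2})$
with $f^\ve(0)=f_0^\ve$, which vanishes for $\|\bfu\|$ larger than some $R_\ve$
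and satisfies the equation in the sense of distributions.
\end{defi}

The solutions considered in \cite{CRE} are of this kind. There $f_0^\ve$ and
$\nabla_\bfu f_0^\ve$ are bounded, and $f_0^\ve$ is compactly supported in $\bfu$
uniformly in $\mx$; see \cite[Proposition 2.2]{CRE}.

\subsection{Solutions of the limit system}

\begin{defi}\label{def:V}
Let $\rho_0,V_0,W_0\in H^2(\R^d)$. A solution of \eqref{eq:FHN} is a pair $(V,W)$
such that $V\in L^\infty([0,T],H^2(\R^d))\cap W^{1,\infty}([0,T],L^2(\R^d))$,
$V(0)=V_0$, the first equation holds almost everywhere, and
$W(t,\mx)=\cW(t,\mx,W_0(\mx))$, where
\begin{equation}\label{def:W}
\cW(t,\mx,w):=e^{-\tau\gamma t}\,w
+\tau\int_0^te^{-\tau\gamma(t-s)}\,V(s,\mx)\,\md s.
\end{equation}
\end{defi}

This is the class of \cite[Definition 2.4 and Proposition 2.5]{CRE}. Since
$d\leq3$, the space $H^2(\R^d)$ is an algebra, so
$\rho_0V\in L^\infty([0,T],H^2)$. By interpolation,
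$V\in\mathscr{C}^0([0,T],H^s)$ for $3/2<s<2$. Hence $V$ is bounded and continuous
on $[0,T]\times\R^d$.

Given a probability measure $F_0$ on $\R^{d+1}$, the measure solution of
\begin{equation}\label{eq:F}
\partial_tF+\partial_w\big(A(V,w)\,F\big)=0,\qquad F|_{t=0}=F_0,
\end{equation}
is given by characteristics: $F(t)$ is the image of $F_0$ under
$(\mx,w)\mapsto(\mx,\cW(t,\mx,w))$. If $\int(1,w)\,F_0(\cdot,\md w)
=(\rho_0,\rho_0W_0)$, then \eqref{def:W} gives $\int(1,w)\,F(t,\cdot,\md w)
=(\rho_0,\rho_0W(t))$. Moreover, if $V_0$ and $W_0$ vanish outside the support of
$\rho_0$, so does $V$, because \eqref{eq:FHN} is an ordinary differential equation
there. Thus, under the hypotheses of \cite[Corollary 2.7]{CRE}, $(V,F)$ is the
pair described in that corollary.

\subsection{Main result}

We measure the macroscopic error by
\[
\cH_\ve(t):=\frac12\int\rho_0^\ve\,
\big(|V^\ve-V|^2+|W^\ve-W|^2\big)(t,\mx)\,\md\mx .
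\]

\begin{thm}\label{thm:main}
Assume \eqref{hyp:Psi}. Let $\rho_0\in H^2(\R^d)$ be a probability density, let
$V_0,W_0\in H^2(\R^d)$, and let $(V,W)$ be a solution of \eqref{eq:FHN}. Let
$(f^\ve)_{\ve>0}$ be weak solutions of \eqref{eq:f} such that, for some $M>0$,
\begin{equation}\label{hyp:M}
\int\big(1+\|\mx\|^4+|v|^4+|w|^4\big)f_0^\ve\,\md\mz\leq M,\qquad
\|\rho_0^\ve\|_{L^\infty(\R^d)}\leq M,
\end{equation}
and such that, as $\ve\to0$,
\begin{equation}\label{hyp:conv}
\ve^{-2}\,\|\rho_0^\ve-\rho_0\|_{L^2(\R^d)}\longrightarrow0,\qquad
\cH_\ve(0)\longrightarrow0.
\end{equation}
Then
\begin{equation}\label{eq:macro}
\lim_{\ve\to0}\ \sup_{t\in[0,T]}\cH_\ve(t)=0.
\end{equation}
Suppose in addition that $F_0^\ve:=\int f_0^\ve\,\md v$ converges weakly-$\ast$ to
a probability measure $F_0$, and let $F$ solve \eqref{eq:F}. Then, for every
$\varphi\in\mathscr{C}^0_b(\R^{d+2})$,
\begin{equation}\label{eq:meso}
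\int\varphi(\mz)\,f^\ve(t,\mz)\,\md\mz\ \longrightarrow\
\int\varphi(\mx,V(t,\mx),w)\,F(t,\md\mx,\md w)
\end{equation}
for every $t\in(0,T]$, and also strongly in $L^1(0,T)$.
\end{thm}

This contains \cite[Theorem 1]{CRE}, where $\Psi>0$ and
$\rho_0\in\mathscr{C}^3_b$ are also assumed, and where \eqref{eq:meso} is stated in
$L^1_{\rm loc}(0,T)$. One constant in that statement has to be corrected.

\begin{rmk}
In \cite{CRE}, $\sigma$ is printed with $1/2$ in place of $1/(2d)$. The
computations there use the identity
$\frac12\int\Psi(\|\my\|)\,\my^TH\my\,\md\my=\sigma\operatorname{tr}H$, which
requires the normalization \eqref{hyp:Psi} when $d=2,3$. The factor cannot be
omitted. By \eqref{eq:macro}, a solution with another diffusion coefficient can be
the limit only if it equals $(V,W)$ on $\{\rho_0>0\}$, and this forces
$\cL_{\rho_0}V=0$ on that set.
\end{rmk}

From now on, the assumptions of Theorem \ref{thm:main} are in force, and
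$\ve\leq1$ is so small that $\|\rho_0^\ve-\rho_0\|_{L^2}\leq\ve^2$. The letter $C$
denotes constants independent of $\ve$ and of $t\in[0,T]$.

\section{Preliminary estimates for the transport equation}\label{sec:apriori}

We first put \eqref{eq:f} in Lagrangian form. The following lemma is the usual
method of characteristics. We include its proof because $f^\ve$ has no regularity
in $\mx$.

\begin{lem}\label{lem:char}
Let $\mathbf b:=(N(v)-w-\K_\ve[f^\ve],\,A(v,w))$. For each $\mz=(\mx,\bfu)$, the
equation $\dot{\mathbf U}=\mathbf b(t,\mx,\mathbf U)$, $\mathbf U(0)=\bfu$, has a
unique solution $(v^\ve,w^\ve)(t,\mz)$ on $[0,T]$. For fixed $\ve$, this solution
and its time derivative are bounded on the support of $f_0^\ve$. The measure
$f^\ve(t)\,\md\mz$ is the image of $f_0^\ve\,\md\mz$ under
$\mz\mapsto(\mx,v^\ve(t,\mz),w^\ve(t,\mz))$.
\end{lem}

\begin{proof}
The function $\K_\ve[f^\ve]$ is affine in $v$. Its coefficients are convolutions
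of $\Psi_\ve$ with bounded functions in $\mathscr{C}^0([0,T],L^1(\R^d))$. They are
therefore bounded and continuous in $(t,\mx)$, as one sees by approximating
$\Psi_\ve$ in $L^1$ by functions in $\mathscr{C}^0_c$. So $\mathbf b$ is
continuous, polynomial in $\bfu$, and satisfies
$\bfu\cdot\mathbf b\leq C_\ve(1+\|\bfu\|^2)$. Its flow $\mathbf U(t,s,\mz)$ thus
exists for $0\leq s\leq t\leq T$, is bounded for bounded $\bfu$, and is continuous
together with its derivatives in $(s,\bfu)$. For
$\varphi\in\mathscr{C}^\infty_c(\R^{d+2})$, the function
$\phi(s,\mz):=\varphi(\mx,\mathbf U(t,s,\mz))$ solves
$\partial_s\phi+\mathbf b\cdot\nabla_\bfu\phi=0$. Since $f^\ve$ vanishes for large
$\bfu$ and \eqref{eq:f} contains no derivative in $\mx$, cutting off and
mollifying shows that $\phi$ is an admissible test function on $[0,t]$. Hence
$\int\varphi\,f^\ve(t)\,\md\mz=\int\phi(0)\,f_0^\ve\,\md\mz$.
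\end{proof}

We work on the probability space $(\R^{d+2},f_0^\ve\,\md\mz)$, and write
$\|\cdot\|_k$ for its $L^k$ norm and $\langle\cdot,\cdot\rangle$ for its scalar
product. A function of $\mx$ alone satisfies
$\|g\|_2^2\leq M\|g\|_{L^2(\R^d)}^2$. The local average $\Pi g$, defined by
$\rho_0^\ve\,\Pi g=\int g\,f_0^\ve\,\md\bfu$, is the conditional expectation given
$\mx$. In particular $\|\Pi g\|_k\leq\|g\|_k$. With $\lambda$ as in
\eqref{def:lambda}, set
\[
Kg(\mz):=\frac1{\ve^2}\int\Psi_\ve(\mx-\mx')\,\big(g(\mz)-g(\mz')\big)\,
f_0^\ve(\mz')\,\md\mz'
=\lambda\,g-\frac1{\ve^2}\,\Psi_\ve\ast(\rho_0^\ve\,\Pi g).
\]
By Lemma \ref{lem:char}, we have $V^\ve=\Pi v^\ve$, $W^\ve=\Pi w^\ve$, and
\begin{equation}\label{eq:lag}
\partial_tv^\ve+Kv^\ve=N(v^\ve)-w^\ve,\qquad
\partial_tw^\ve=A(v^\ve,w^\ve),\qquad (v^\ve,w^\ve)|_{t=0}=(v,w).
\end{equation}
Let $D_\ve g:=\ve^{-2}(\Psi_\ve\ast g-g)$. We use three properties of $K$, for
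bounded $g$:
\begin{align}
\langle Kg,g\rangle&=\frac1{2\ve^2}\iint\Psi_\ve(\mx-\mx')\,|g(\mz)-g(\mz')|^2
f_0^\ve(\mz)f_0^\ve(\mz')\,\md\mz\,\md\mz'\geq0,\label{K1}\\
Kg&=\lambda\,g\quad\text{if }\Pi g=0,\label{K2}\\
-Kg&=D_\ve(\rho_0^\ve\,g)-g\,D_\ve\rho_0^\ve
\quad\text{if $g$ depends only on $\mx$.}\label{K3}
\end{align}
The first follows by exchanging $\mz$ and $\mz'$, and the other two are read off
the definition. Property \eqref{K3} produces the diffusion, through the classical
Fourier argument for rescaled kernels (see for instance \cite{AMRT}).

\begin{lem}\label{lem:cons}
We have $\|D_\ve\rho_0^\ve\|_{L^2(\R^d)}\leq C$, and the consistency error
$r_\ve:=-KV-\cL_{\rho_0}V$ tends to $0$ in $L^2((0,T)\times\R^d)$.
\end{lem}

\begin{proof}
The Fourier symbol of $D_\ve$ is
$m_\ve(\xi)=\ve^{-2}\int\Psi(\|\my\|)\,(\cos(\ve\,\xi\cdot\my)-1)\,\md\my$. Radial
symmetry gives $\frac12\int\Psi(\|\my\|)(\xi\cdot\my)^2\,\md\my=\sigma\|\xi\|^2$.
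Hence $|m_\ve|\leq\min(2\ve^{-2},\sigma\|\xi\|^2)$, and
$m_\ve\to-\sigma\|\xi\|^2$ pointwise by dominated convergence. This yields
$\|D_\ve\rho_0^\ve\|_{L^2}\leq2+\sigma\|\Delta\rho_0\|_{L^2}$. Next, by
Plancherel's theorem, with norms in $L^2((0,T)\times\R^d)$,
\begin{equation}\label{eq:fourier}
\|D_\ve g^\ve-\sigma\Delta g\|\leq2\,\ve^{-2}\|g^\ve-g\|
+\big\|(m_\ve+\sigma\|\xi\|^2)\,\widehat g\,\big\|.
\end{equation}
Take $(g^\ve,g)=(\rho_0^\ve V,\rho_0V)$ or $(\rho_0^\ve,\rho_0)$. The first term
tends to $0$ by \eqref{hyp:conv}, as $V$ is bounded. The second tends to $0$ by
dominated convergence, as $g\in L^2([0,T],H^2)$. Finally, by \eqref{K3},
\[
r_\ve=\big[D_\ve(\rho_0^\ve V)-\sigma\Delta(\rho_0V)\big]
-V\,\big[D_\ve\rho_0^\ve-\sigma\Delta\rho_0\big].\qedhere
\]
\end{proof}

Property \eqref{K2} produces the corrector. We switch it on only where the
relaxation is fast. Set
\[
\de:=\ve^{4/(d+6)},\qquad G:=\{\mx\in\R^d:\ \lambda(\mx)\geq1/\de\},
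\]
write $(V_0^\ve,W_0^\ve):=(V^\ve,W^\ve)|_{t=0}$, and define
\begin{equation}\label{def:layer}
\omega(t):=e^{-\tau\gamma t}\,\one_G\,(w-W_0^\ve),\qquad
\zeta(t):=e^{-\lambda t}\,\one_G\,(v-V_0^\ve)
-\int_0^te^{-\lambda(t-s)}\,\omega(s)\,\md s.
\end{equation}
Since $\lambda$ and $\one_G$ depend only on $\mx$, we have $\Pi\zeta=\Pi\omega=0$.
Therefore, by \eqref{K2},
\begin{equation}\label{eq:layer}
\partial_t\zeta+K\zeta=-\omega,\qquad\partial_t\omega=-\tau\gamma\,\omega.
\end{equation}
The next lemma says that $\zeta$ is small after a short time, and that
$(\zeta,\omega)$ carries almost all of the initial fluctuations.

\begin{lem}\label{lem:layer}
For all $t\in[0,T]$,
\begin{gather}
\|\zeta(t)\|_2\leq\|\zeta(t)\|_4\leq C\,(e^{-t/\de}+\de),\label{eq:zeta}\\
\|v-V_0^\ve-\zeta(0)\|_2^2+\|w-W_0^\ve-\omega(0)\|_2^2\leq C\,\de.\label{eq:init}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{hyp:M}, both $\|v-V_0^\ve\|_4$ and $\|w-W_0^\ve\|_4$ are at most
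$2M^{1/4}$. Since $\zeta=0$ outside $G$ and $\lambda\geq1/\de$ on $G$, we have
$|\zeta(t)|\leq e^{-t/\de}|v-V_0^\ve|+\de\,|w-W_0^\ve|$. This gives
\eqref{eq:zeta}.

Outside $G$, we have $\rho_0^\ve=\ve^2(\lambda-D_\ve\rho_0^\ve)
\leq\ve^2(\de^{-1}+|D_\ve\rho_0^\ve|)$. We use this bound and Lemma \ref{lem:cons}
in the ball of radius $R:=\de^{-1/2}\geq1$, and the moment bound \eqref{hyp:M}
outside it. As $\ve^2=\de^{3+d/2}$, we find
\[
\int_{G^c}\rho_0^\ve\,\md\mx\leq C\,\ve^2\big(\de^{-1}R^d+R^{d/2}\big)+MR^{-4}
\leq C\,\de^2.
\]
The two functions in \eqref{eq:init} are $\one_{G^c}(v-V_0^\ve)$ and
$\one_{G^c}(w-W_0^\ve)$. We conclude with the Cauchy-Schwarz inequality
$\|\one_{G^c}\,g\|_2^2\leq\|g\|_4^2\,(\int_{G^c}\rho_0^\ve\,\md\mx)^{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The corrected modulated energy}

Define
\[
p:=v^\ve-V-\zeta,\qquad q:=w^\ve-W-\omega,\qquad
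\cE_\ve(t):=\tfrac12\big(\|p(t)\|_2^2+\|q(t)\|_2^2\big).
\]
The corrector has zero local average, so $\Pi p=V^\ve-V$ and $\Pi q=W^\ve-W$.
Together with \eqref{eq:init}, this gives
\begin{equation}\label{eq:HE}
\cH_\ve(t)\leq\cE_\ve(t),\qquad\cE_\ve(0)\leq2\,\cH_\ve(0)+C\,\de.
\end{equation}

\subsection{Energy estimate}

\begin{prop}\label{prop:energy}
We have
\[
\sup_{t\in[0,T]}\cE_\ve(t)\leq C\,\Big(\cH_\ve(0)
+\|r_\ve\|_{L^2((0,T)\times\R^d)}^2+\ve^{4/(d+6)}\Big).
\]
\end{prop}

\begin{proof}
For fixed $\ve$, the functions $p$ and $q$ are essentially bounded, and Lipschitz
in time with values in $L^2(f_0^\ve\,\md\mz)$. The first equation of
\eqref{eq:FHN} reads $\partial_tV+KV=N(V)-W-r_\ve$. Subtracting \eqref{eq:FHN} and
\eqref{eq:layer} from \eqref{eq:lag}, we obtain
\begin{equation}\label{eq:pq}
\partial_tp+Kp=N(v^\ve)-N(V)-q+r_\ve,\qquad
\partial_tq=\tau\,(p+\zeta-\gamma q).
\end{equation}

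\paragraph{The nonlinear term.} Let $h:=v^\ve-V=p+\zeta$, and let $B$ be a bound
for $|N'(V)|$ and $\frac12|N''(V)|$. Since
$N(v^\ve)-N(V)=-h^3+\frac12N''(V)\,h^2+N'(V)\,h$, we have pointwise
\[
p\,\big(N(v^\ve)-N(V)\big)\leq-h^4+|\zeta|\,|h|^3+B\,(|h|+|\zeta|)\,(h^2+|h|).
\]
By Young's inequality, $|\zeta||h|^3\leq\frac34h^4+\frac14\zeta^4$ and
$B(|h|+|\zeta|)\,h^2\leq\frac14h^4+B^2(|h|+|\zeta|)^2$. The terms in $h^4$ cancel,
and we are left with
\begin{equation}\label{eq:cubic}
p\,\big(N(v^\ve)-N(V)\big)\leq\tfrac14\zeta^4+(B+B^2)\,(|h|+|\zeta|)^2
\leq C\,(p^2+\zeta^2+\zeta^4).
\end{equation}

\paragraph{Gr\"onwall's argument.} Take the scalar product of \eqref{eq:pq} with
$(p,q)$. The term $\langle Kp,p\rangle$ is non-negative by \eqref{K1}. Using
\eqref{eq:cubic}, and Young's inequality for the linear terms, we get for almost
every $t$
\[
\frac{\md}{\md t}\cE_\ve\leq C\,\Big(\cE_\ve+\|r_\ve\|_{L^2(\R^d)}^2
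+\|\zeta\|_2^2+\|\zeta\|_4^4\Big).
\]
By \eqref{eq:zeta}, $\int_0^T(\|\zeta\|_2^2+\|\zeta\|_4^4)\,\md t\leq C\de$. The
claim follows from Gr\"onwall's lemma and \eqref{eq:HE}.
\end{proof}

\subsection{Conclusion}

Proposition \ref{prop:energy}, Lemma \ref{lem:cons} and \eqref{hyp:conv} show that
$\sup_{[0,T]}\cE_\ve\to0$. As $\cH_\ve\leq\cE_\ve$, this proves \eqref{eq:macro}.

We turn to \eqref{eq:meso}. By \eqref{eq:zeta},
\[
\|v^\ve(t)-V(t)\|_2\leq\sqrt{2\,\cE_\ve(t)}+C\,(e^{-t/\de}+\de),
\]
which tends to $0$ for each $t\in(0,T]$ and in $L^1(0,T)$. Solving the equation
for $w^\ve$ in \eqref{eq:lag} and comparing with \eqref{def:W}, we deduce
\[
\|w^\ve(t)-\cW(t)\|_2\leq\tau\int_0^t\|v^\ve(s)-V(s)\|_2\,\md s\longrightarrow0.
\]
Fix $t\in(0,T]$, and suppose first that
$\varphi\in\mathscr{C}^\infty_c(\R^{d+2})$. Since $\varphi$ is Lipschitz, Lemma
\ref{lem:char} and these two limits give
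\[
\int\varphi\,f^\ve(t)\,\md\mz
=\int\varphi\big(\mx,v^\ve(t),w^\ve(t)\big)\,f_0^\ve\,\md\mz
=\int\varphi\big(\mx,V(t,\mx),\cW(t,\mx,w)\big)\,F_0^\ve\,\md\mx\,\md w+o(1).
\]
Because $V$ is bounded and continuous, the function integrated against $F_0^\ve$
belongs to $\mathscr{C}^0_c(\R^{d+1})$. So we may replace $F_0^\ve$ by $F_0$ in the
limit. The result is the right-hand side of \eqref{eq:meso}, since $F(t)$ is the
image of $F_0$ under $(\mx,w)\mapsto(\mx,\cW(t,\mx,w))$.

Both sides of \eqref{eq:meso} are integrals of $\varphi$ against probability
measures. No mass is lost in the limit, so the convergence extends to all
$\varphi\in\mathscr{C}^0_b(\R^{d+2})$. Finally, both sides are bounded by
$\|\varphi\|_{L^\infty}$, and dominated convergence gives the convergence in
$L^1(0,T)$. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{rmk}
Suppose also that $\int\Psi(\|\my\|)\|\my\|^4\,\md\my<\infty$ and that
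$\rho_0,\rho_0V\in L^2([0,T],H^4)$. Then
$|m_\ve+\sigma\|\xi\|^2|\leq C\ve^2\|\xi\|^4$, so \eqref{eq:fourier} and
Proposition \ref{prop:energy} give
\[
\sup_{t\in[0,T]}\cH_\ve(t)\leq C\,\Big(\cH_\ve(0)
+\ve^{-4}\|\rho_0^\ve-\rho_0\|_{L^2}^2+\ve^{4/(d+6)}\Big).
\]
The corresponding last term in \cite{CRE} is $\ve^{2/(d+6)}$.
\end{rmk}

\end{document}
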